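\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\spc}{\mathrm{Spc}}
\newcommand{\dgm}{\mathrm{Dgm}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\dopt}{d_{\mathrm{opt}}}
\newcommand{\dm}{d_{\mathrm{match}}}
\newcommand{\dbot}{d_{\mathrm{bot}}}
\numberwithin{equation}{section}

\begin{document}

\title[Bottleneck stability of persistence spaces]{Bottleneck stability of persistence spaces and its sharp converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The persistence space of an $\R^n$-valued continuous function is a multiset encoding its persistent Betti numbers. Cerri and Landi proved that it is stable in the Hausdorff distance. We strengthen this to stability in a bottleneck distance $d_B$, and we determine how far any further strengthening can go. For functions with values in a cube of side $R$ and persistent Betti numbers at most $Q$, if $d_B\le\eps$ then every stable distance between the persistence spaces is at most $\min\{R,48\sqrt{nQR\eps}\}$. For $n\ge2$ and $Q\ge11$ this is attained up to an absolute constant, for all $R$ and $\eps$. For the multidimensional matching distance the sharp bound has $(nQR^2\eps)^{1/3}$ in place of the square root. Thus, in contrast with the scalar case, neither distance is optimal, even up to a constant factor.
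\end{abstract}

\maketitle

\section{Introduction}

Persistent homology describes a function by following the homology of its sublevel sets. For a real-valued function the outcome is a persistence diagram, and two theorems govern the comparison of such diagrams. The first is \emph{stability}: the bottleneck distance between two diagrams is at most the uniform distance between the functions \cite{CEH,CSGO}. The second is \emph{optimality}: no stable distance between diagrams exceeds the bottleneck distance. This was proved by d'Amico, Frosini and Landi in degree $0$ \cite{AFL} and by Lesnick in positive degrees over prime fields \cite{Le}.

For functions with values in $\R^n$, persistence modules have no complete discrete invariant \cite{CZ}, and one often retains only the \emph{persistent Betti numbers}, also called the rank invariant. Cerri and Landi \cite{CL} encoded these numbers in a multiset, the \emph{persistence space} $\spc(f)$. Their main theorem states that, for continuous $f,g:X\to\R^n$,
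\begin{equation}\label{CLthm}
d_H(\spc(f),\spc(g))\le\|f-g\|_\infty .
\end{equation}
The Hausdorff distance $d_H$ ignores multiplicities, so that \eqref{CLthm} is weaker than the classical theorem even when $n=1$.

Several other stable comparisons of persistent Betti numbers are available. They include the multidimensional matching distance $\dm$ \cite{CDFFL,La}, its coherent version \cite{CEF}, the erosion distance \cite{Pa,Pu}, and matchings of signed barcodes \cite{BOOS}. A variant of $\dm$ along monotone paths is proposed in \cite{SCM}. Lesnick's optimality theorem \cite{Le} holds for every $n$, but it concerns the interleaving distance, which depends on the whole module. For $n=1$, Ayhan and Needham \cite{AN} showed that the bottleneck distance is the intrinsic metric of the erosion distance. To our knowledge, for $n\ge2$ no sharp bound was known on how much a stable distance between persistent Betti numbers can exceed any of the explicit ones. Two questions therefore arise. Can \eqref{CLthm} be upgraded to a matching of points with multiplicities? If so, how far is the resulting inequality from the best possible one?

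We answer the first question by cutting a persistence space into two-dimensional leaves, each of which is an ordinary persistence diagram. This gives a bottleneck distance $d_B$ with
\[
d_H(\spc(f),\spc(g))\le d_B(\spc(f),\spc(g))\le\|f-g\|_\infty
\]
(Bottleneck Stability Theorem~\ref{stability}). Once the leaves are identified, the proof is a short application of algebraic stability.

Our main result answers the second question. Let $\dopt$ be the largest stable pseudo-distance between persistence spaces, that is, the largest one that can replace $d_H$ in \eqref{CLthm}. Among functions with values in $[0,R]^n$ and persistent Betti numbers at most $Q$, we prove that
\begin{align*}
\sup\{\dopt:\ d_B\le\eps\}&\asymp\min\{R,\,(nQR\,\eps)^{1/2}\},\\
\sup\{\dopt:\ \dm\le\eps\}&\asymp\min\{R,\,(nQR^2\eps)^{1/3}\}.
\end{align*}
Here $\asymp$ means equality up to absolute constants. The upper bounds hold for all values of the parameters (Converse Theorem~\ref{converse}), and the lower bounds for all $n\ge2$, $Q\ge11$ and $R,\eps>0$ (Sharpness Theorem~\ref{sharp}). The homology degree and the field are arbitrary, and no tameness is assumed.

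As a consequence, the optimality theorem fails for $d_B$ and $\dm$ as soon as $n\ge2$, even up to a constant and even with bounded Betti numbers. Moreover, $d_B$ controls all stable distances with a better exponent than the matching distance does, and $d_B/\dm$ is unbounded (Corollary~\ref{ratios}).

{\em Outline.} Section~\ref{background} collects definitions and known facts. Section~\ref{secstab} introduces the leaves and proves bottleneck stability. The converse is proved in Section~\ref{secconv}, and its sharpness in Section~\ref{secsharp}. Section~\ref{discussion} lists what remains open.

\section{Background on persistence}\label{background}

We fix a homology degree $k\ge0$ and a field $\mathbb K$. Domains of functions are compact and triangulable, and functions are continuous. For $u,v\in\R^n$ we write $u\preceq v$ (resp.\ $u\prec v$) if $u_i\le v_i$ (resp.\ $u_i<v_i$) for all $i$. For $t\in\R$ we abbreviate $u+(t,\dots,t)$ to $u+t$. We set $D_n^+=\{(u,v):u\prec v\}$ and $D_n=\{(u,v):\min_i(v_i-u_i)=0\}$.

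A \emph{module} $M$ is a functor from $(\R^n,\preceq)$, or a subposet, to vector spaces, and $\rk_M(u,v)$ is the rank of $M_u\to M_v$. An \emph{$\eps$-interleaving} of $M$ and $N$ consists of natural maps $M_u\to N_{u+\eps}$ and $N_u\to M_{u+\eps}$ whose two composites are structure maps. A function $f:X\to\R^n$ defines the module $H^f_u=\check H_k(\{f\preceq u\};\mathbb K)$, where $\check H$ is \v Cech homology. If $\|f-g\|_\infty\le\eps$, inclusions of sublevel sets give an $\eps$-interleaving of $H^f$ and $H^g$.

The \emph{persistent Betti numbers} (PBNs) of $f$ are the restriction $\beta_f$ of $\rk_{H^f}$ to $D_n^+$. They are finite, non-decreasing in $u$ and non-increasing in $v$ \cite{CDFFL}. We also use the following property.

\begin{lem}[Jump Monotonicity \cite{CL}]\label{jump}
If $u\preceq u'\prec v\preceq v'$, then
\[
\beta_f(u',v)-\beta_f(u,v)\ge\beta_f(u',v')-\beta_f(u,v').
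\]
\end{lem}

The \emph{multiplicity} of $(u,v)\in D_n^+$ is the limit, as $r\downarrow0$, of
\[
\beta_f(u+r,v-r)-\beta_f(u-r,v-r)-\beta_f(u+r,v+r)+\beta_f(u-r,v+r).
\]
That of $(u,\infty)$ is the limit of $\beta_f(u+r,v)-\beta_f(u-r,v)$, with $v$ sufficiently large. (In \cite{CL} one minimizes over all increments $\vec e\succ0$. The result is the same, because these expressions are monotone in $\vec e$.) The \emph{persistence space} $\spc(f)$ consists of these points with their multiplicities, together with $D_n$ with infinite multiplicity. By the Representation Theorem of \cite{CL}, $\spc(f)$ and $\beta_f$ determine each other. We write $d(f,g)$ for $d(\spc(f),\spc(g))$. The Hausdorff distance $d_H$ is taken in the max-norm, with $\infty-\infty=0$.

Let $W$ be a module over $\R$ with $W_s=0$ for $s\ll0$ and $\rk_W(s,t)<\infty$ for $s<t$. The same formulas define its persistence diagram $\dgm(W)$, which includes the diagonal. An \emph{$\eps$-matching} of diagrams is a bijection moving each point by at most $\eps$, and the bottleneck distance $\dbot$ is the infimum of such $\eps$. We need two facts from \cite{CSGO}.

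\begin{thm}[Algebraic Stability]\label{algstab}
If two such modules are $\eps$-interleaved, their diagrams admit an $\eps$-matching.
\end{thm}

Second, $\rk_W(s,t)$ lies between the numbers of points of $\dgm(W)$ in the open and in the closed upper left quadrant at $(s,t)$, counting points at infinity. Hence, for $s<t$,
\begin{equation}\label{quadrant}
\dbot(\dgm(W),\dgm(W'))<\eps\ \Longrightarrow\ \rk_W(s-\eps,t+\eps)\le\rk_{W'}(s,t).
\end{equation}

\begin{defi}
An extended pseudo-distance $d$ on the set of persistence spaces is \emph{stable} if $d(f,g)\le\|f-g\|_\infty$ whenever $f$ and $g$ have the same domain. The pointwise supremum of all stable pseudo-distances, which is again one, is denoted by $\dopt$.
\end{defi}

Two examples will be needed. The \emph{matching distance} $\dm(f,g)$ \cite{CDFFL,La} is the supremum of $\dbot$ between the diagrams of the restrictions of $H^f$ and $H^g$ to the lines $s\mapsto\bar u+s\vec\lambda$ with $\min_i\lambda_i=1$. The \emph{erosion distance} $d_E(f,g)$ \cite{Pa,Pu} is the infimum of the $\eps\ge0$ such that, on $D_n^+$,
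\[
\beta_f(u-\eps,v+\eps)\le\beta_g(u,v)\quad\text{and}\quad\beta_g(u-\eps,v+\eps)\le\beta_f(u,v).
\]

\section{Bottleneck stability of persistence spaces}\label{secstab}

In this section we show that a persistence space is a union of persistence diagrams, and we match these one at a time. The \emph{leaf} through $(\bar u,\bar v)\in D_n$ is
\[
\Lambda=\{(\bar u+s,\bar v+t):s\in\R,\ s\le t\le\infty\}.
\]
The coordinates $(s,t)$ identify $\Lambda$ isometrically with the extended half-plane, and $\Lambda\cap D_n$ with the diagonal. Every $(u,v)\in D_n^+\cup D_n$ lies in exactly one leaf, the one through $(u,v-\min_i(v_i-u_i))$. Small squares in these leaves appear in the proof of \eqref{CLthm} in \cite{CL}, where it is shown that their total multiplicity is preserved by small perturbations. The next lemma identifies the whole leaf as an image persistence diagram in the sense of \cite{CEHM}.

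\begin{lem}\label{leaf}
In the coordinates $(s,t)$, the multiset $\spc(f)\cap\Lambda$ is the diagram of the module $W^f_s=\im(H^f_{\bar u+s}\to H^f_{\bar v+s})$.
\end{lem}

\begin{proof}
For $s<t$ we have $\rk_{W^f}(s,t)=\beta_f(\bar u+s,\bar v+t)<\infty$, and $W^f_s=0$ for $s\ll0$. Thus the two multiplicities are given by the same formulas.
\end{proof}

\begin{defi}
The \emph{bottleneck distance} between persistence spaces is
\[
d_B(f,g)=\sup_\Lambda\dbot(\spc(f)\cap\Lambda,\spc(g)\cap\Lambda).
\]
\end{defi}

Since the leaves cover the persistence space, $d_H\le d_B$. By \eqref{quadrant} and Lemma~\ref{leaf}, also $d_E\le d_B$. For $n=1$ there is a single leaf, and $d_B=\dbot$.

\begin{thm}[Bottleneck Stability Theorem]\label{stability}
Let $f,g:X\to\R^n$ be continuous. There is a bijection of multisets $\spc(f)\to\spc(g)$ which sends each point $(u,v)$ to a point $(u+s,v+t)$ with $|s|,|t|\le\|f-g\|_\infty$. Moreover,
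\[
d_H(f,g)\le d_B(f,g)\le\|f-g\|_\infty .
\]
\end{thm}

\begin{proof}
Let $\eps=\|f-g\|_\infty$. The $\eps$-interleaving of $H^f$ and $H^g$ is natural, so it restricts to an $\eps$-interleaving of $W^f$ and $W^g$ for each leaf. Theorem~\ref{algstab} and Lemma~\ref{leaf} give an $\eps$-matching in each leaf, whence $d_B\le\eps$. These matchings preserve the set of points at infinity, and they combine to a bijection between the finite points. For the points $(\bar u+s,\infty)$ we use the matching of the leaf through $(\bar u,\bar u)$.
\end{proof}

\section{A converse to stability}\label{secconv}

In this section we bound every stable pseudo-distance in terms of $d_B$, and also in terms of $\dm$.

\begin{thm}[Converse Theorem]\label{converse}
Let $f:X\to[0,R]^n$ and $g:Y\to[0,R]^n$ be continuous, with $\beta_f\le Q$ for an integer $Q\ge1$, and let $\eps>0$.
\begin{enumerate}
\item[$(i)$] If $d_B(f,g)\le\eps$, or merely $d_E(f,g)\le\eps$, then
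\[
\dopt(f,g)\le\min\{R,\,48\,(nQR\,\eps)^{1/2}\}.
\]
\item[$(ii)$] If $\dm(f,g)\le\eps$, then
\[
\dopt(f,g)\le\min\{R,\,48\,(nQR^2\eps)^{1/3}\}.
\]
\end{enumerate}
\end{thm}

We will replace the modules of $f$ and $g$ by nearby subquotients having exactly the same ranks. Subquotients at a controlled scale are also used, to stabilize decompositions, in Bjerkevik's pruning \cite{Bj}. First we recall how to pass between functions and modules.

\subsection{Realization by functions}

A \emph{finite filtration} is a map $\varphi$ from the simplices of a finite complex $\Sigma$ to $\R^n$ which is monotone for the face relation. Let $\Sigma_u=\{\sigma:\varphi(\sigma)\preceq u\}$. Let $\hat\varphi:|\Sigma|\to\R^n$ be affine on the simplices of the barycentric subdivision, with value $\varphi(\sigma)$ at the barycenter of $\sigma$.

\begin{lem}\label{PL}
The set $\{\hat\varphi\preceq u\}$ deformation retracts onto $|\Sigma_u|$. Every $f:X\to[0,R]^n$ is a uniform limit of functions $\hat\varphi$ with $\varphi$ taking values in $[0,R]^n$.
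\end{lem}

\begin{proof}
Write a point of $\{\hat\varphi\preceq u\}$ as a positive combination of the barycenters of $\sigma_0\subset\dots\subset\sigma_r$. The values $\varphi(\sigma_i)$ form a chain, so the $\sigma_i$ in $\Sigma_u$ form a non-empty initial segment. Shrink the other coefficients linearly to zero and renormalize. This does not increase $\hat\varphi$, and it gives the retraction. For the second claim, take a fine triangulation and let $\varphi(\sigma)$ be the coordinatewise maximum of $f$ on $\sigma$.
\end{proof}

Let $\mathbb F$ be the prime field of $\mathbb K$. To treat all degrees together, we call \emph{object} a functor from $\R^n$ to finite-dimensional $\mathbb F$-vector spaces if $k\ge1$, and to finite sets if $k=0$. We require it to be constant on the half-open cells of some finite grid, and trivial (zero or empty) at points that are not above the least grid point. For sets, the rank of a map is the cardinality of its image. An object has a finite presentation with grades at grid points. It determines a module over $\mathbb K$ with the same ranks, by extension of scalars or by taking free vector spaces. By Lemma~\ref{PL}, $H^{\hat\varphi}$ comes in this way from the object $H_k(\Sigma_u;\mathbb F)$, or $\pi_0(\Sigma_u)$ if $k=0$.

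The following is a finite version of a construction of Lesnick \cite{Le}.

\begin{lem}\label{realize}
Let $M$ and $N$ be $\delta$-interleaved objects. There are functions $h,h'$ on a common domain, with $\|h-h'\|_\infty\le\delta$, such that $H^h$ and $H^{h'}$ are isomorphic to the modules determined by $M$ and $N$. If the grids lie in $[0,R]^n$, the functions take values in $[0,R+2\delta]^n$.
\end{lem}

\begin{proof}
Let $\phi,\psi$ be the interleaving maps. Take the union of finite presentations of $M$ and $N$. Add a relation $x=\phi(x)$ for each generator $x$ of $M$, and a relation $y=\psi(y)$ for each generator $y$ of $N$. Keep the grades coming from $M$, and raise those coming from $N$ by $\delta$. Place $y=\psi(y)$ at the raised grade of $y$, and $x=\phi(x)$ at the grade of $x$ plus $2\delta$. Once the generators $y$ are eliminated, all the additional relations already hold in $M$ at their grades, by naturality and the interleaving identities. So this is a presentation of $M$. The symmetric grading presents $N$, and the two gradings differ by $\delta$.

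If $k=0$, take a vertex for each generator and an edge for each relation. If $k\ge1$, take a wedge of $k$-spheres indexed by the generators. For each relation attach a $(k+1)$-cell to the spheres occurring in it, with degrees representing its coefficients (clear denominators if $\mathbb F=\mathbb Q$). Give the base point the coordinatewise minimum of all grades. With simplicial attaching maps we obtain a finite complex, in which each simplex inherits the grade of the cell containing its interior. The two gradings give finite filtrations $\varphi,\varphi'$ of this complex whose objects are $M$ and $N$. Put $h=\hat\varphi$ and $h'=\hat\varphi'$.
\end{proof}

\subsection{Sampling away from discontinuities}

Let $f,g$ be as in Theorem~\ref{converse}. Fix an integer $j\ge1$ and set
\[
\delta=R/j,\qquad\eta=\delta/(16nQj),\qquad G=\{0,\delta,2\delta,\dots,R\}^n .
\]

\begin{lem}\label{sampling}
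There are order-preserving maps $\alpha,\omega:G\to\R^n$ of the form $\alpha(z)=z+s(z)$ and $\omega(z)=z+2\delta+t(z)$, with $s(z),t(z)\in[2\eta,\delta-2\eta]$, such that for all $z\preceq z'$
\[
\beta_f(\alpha(z)-2\eta,\omega(z')+2\eta)=\beta_f(\alpha(z)+2\eta,\omega(z')-2\eta).
\]
\end{lem}

\begin{proof}
Divide $[0,\delta]$ into $4nQj$ closed intervals of length $4\eta$. The \emph{level} of $z\in G$ is $\sum_iz_i/\delta\in\{0,\dots,nj\}$. Since $(nj+1)(Q+1)\le4nQj$, we can allot $Q+1$ consecutive intervals to each level, in increasing order.

Put $\bar z=z+3\delta/2$. The function $s\mapsto\beta_f(z+s,\bar z)$ is monotone with values in $\{0,\dots,Q\}$. So it is constant on one of the intervals allotted to the level of $z$. Let $s(z)$ be the midpoint of that interval. Define $t(z)$ likewise from $t\mapsto\beta_f(\bar z,z+2\delta+t)$. Both $s$ and $t$ increase with the level, so $\alpha$ and $\omega$ preserve the order. By Lemma~\ref{jump},
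\begin{align*}
\beta_f(\alpha(z)-2\eta,v)&=\beta_f(\alpha(z)+2\eta,v)&&\text{for all }v\succeq\bar z,\\
\beta_f(u,\omega(z')+2\eta)&=\beta_f(u,\omega(z')-2\eta)&&\text{for all }u\preceq\bar z'.
\end{align*}
Applying these in turn proves the claim.
\end{proof}

\begin{prop}\label{close}
Suppose that
\begin{equation}\label{hyp}
\beta_f(u-\eta,v+\eta)\le\beta_g(u,v)\le\beta_f(u+\eta,v-\eta)
\end{equation}
whenever $\delta\le v_i-u_i\le4R$ for all $i$. Then $\dopt(f,g)\le6\delta$.
\end{prop}

\begin{proof}
Let $0<\nu\le\eta$. By Lemma~\ref{PL}, approximate $f$ and $g$ within $\nu$ by functions coming from finite filtrations with values in $[0,R]^n$. Let $M$ and $N$ be their objects. For $z\preceq z'$ put $(u,v)=(\alpha(z),\omega(z'))$. Then
\[
\beta_g(u-\eta,v+\eta)\le\rk_N(u,v)\le\beta_g(u+\eta,v-\eta),
\]
and \eqref{hyp} applies to both outer terms. So $\rk_N(u,v)$ lies between the two equal numbers of Lemma~\ref{sampling}. The same is true of $\rk_M(u,v)$. Hence
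\begin{equation}\label{same}
\rk_M(\alpha(z),\omega(z'))=\rk_N(\alpha(z),\omega(z')).
\end{equation}

For $u\succeq0$ let $\lfloor u\rfloor$ be the largest point of $G$ below $u$, and set
\[
M'_u=\im\big(M_{\alpha(\lfloor u\rfloor)}\to M_{\omega(\lfloor u\rfloor)}\big).
\]
Let $M'_u$ be trivial for all other $u$, and define $N'$ in the same way. These are objects, because $\alpha$ and $\omega$ preserve the order. By \eqref{same}, $\rk_{M'}=\rk_{N'}$.

Let $u^*$ be obtained from $u\succeq 0$ by truncating each coordinate at $R$, so that $M_u=M_{u^*}$. We have $u^*\preceq\alpha(\lfloor u+3\delta\rfloor)$ and $\omega(\lfloor u\rfloor)\preceq u+3\delta$. Thus the structure maps of $M$ induce a $3\delta$-interleaving of $M$ and $M'$, and similarly for $N$. By Lemma~\ref{realize}, the persistence space with PBNs $\rk_{M'}=\rk_{N'}$ is within $\nu+3\delta$ of both $\spc(f)$ and $\spc(g)$ in the distance $\dopt$. Now let $\nu\to0$.
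\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Under either hypothesis $X$ and $Y$ have the same $k$th Betti number. So the constant functions on $X$ and $Y$ with value the center of the cube have the same PBNs. They are within $R/2$ of $f$ and $g$, whence $\dopt(f,g)\le R$.

In case $(i)$, condition \eqref{hyp} holds if $\eps<\eta$. In case $(ii)$, let $u,v$ be as in Proposition~\ref{close}. The line through them has direction $\vec\lambda=(v-u)/\min_i(v_i-u_i)$, whose entries are at most $4j$. By \eqref{quadrant} along this line and monotonicity, \eqref{hyp} holds if $4j\eps<\eta$.

Put $r=2$ in case $(i)$, $r=3$ in case $(ii)$, and $\theta=(nQR^{r-1}\eps)^{1/r}$. In both cases the sufficient condition just found reads $4j\theta<R$. If it fails for $j=1$, then $\dopt(f,g)\le R\le4\theta$. Otherwise take the largest $j$ satisfying it. Then $R\le8j\theta$, and Proposition~\ref{close} gives $\dopt(f,g)\le6R/j\le48\theta$.
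\end{proof}

\section{The converse is sharp}\label{secsharp}

In this section we show that one family of examples attains both bounds of Theorem~\ref{converse}.

\begin{thm}[Sharpness Theorem]\label{sharp}
Let $n\ge2$, $Q\ge11$ and $j\ge1$ be integers, and let $R>0$. There are a compact triangulable space $X$ and continuous $f,g:X\to[0,R]^n$, with $\beta_f,\beta_g\le Q$, such that
\[
d_B(f,g)\le\frac R{nQj^2},\qquad\dm(f,g)\le\frac R{nQj^3},\qquad\dopt(f,g)\ge\frac R{1000\,j}.
\]
Consequently, for every $\eps>0$ there is such a pair with $d_B\le\eps$ and
\[
\dopt\ge\tfrac1{2000}\min\{R,(nQR\,\eps)^{1/2}\},
\]
and there is one with $\dm\le\eps$ and
\[
\dopt\ge\tfrac1{2000}\min\{R,(nQR^2\eps)^{1/3}\}.
\]
\end{thm}

We start from a standard phenomenon (see, e.g., \cite{BL}): ranks need not tell whether two classes born at incomparable points become equal. Our two modules differ in one such piece of information. They contain a long chain of classes whose birth points drift slowly to the right, and a fixed link of the chain reveals the difference only at a very small scale. But no moderate perturbation removes the whole drift, so in every nearby module some link still reveals it.

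\subsection{The construction}

Set
\[
m=nj,\qquad q=\Big\lfloor\frac{Q-11}3\Big\rfloor,\qquad\tau=\frac1{2m(q+1)},
\]
\[
b_i=\frac12+\frac{i-1}{2m},\qquad x_i=8(2m+2-i),\qquad y_i=m+4+8i,\qquad p_i=(x_i,y_i).
\]
Thus $b_1=1/2$, $b_{m+1}=1$ and $b_{i+1}=b_i+(q+1)\tau$. We also name the points
\[
a=(0,m+3),\qquad a'=(2,m+2),\qquad o=(2,m+3).
\]
We use \emph{labels} $c_i,c_i'$ for $0\le i\le m$, labels $e_i$ for $1\le i\le m+1$, and sets $B_i,B_i'$ of $q$ labels each for $1\le i\le m$. For $1\le i\le m$, the $i$th \emph{block} consists of $c_0,c_0',c_i,c_i',e_i,e_{i+1}$ and the labels in $B_i\cup B_i'$.

Each label has one or more birth points in $[0,\infty)^2$, and it is \emph{present} at all points above any of them. In the following rules $1\le i\le m$, and $i=m+1$ is also allowed for $e_i$.
\begin{enumerate}
\item[(B1)] $c_0$ is born at $a$, $c_0'$ at $o$, $c_i$ at $(0,y_i)$, and $c_i'$ at $(2,y_i)$.
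\item[(B2)] $e_i$ is born at $(b_i,y_{i-1})$. For $1\le l\le q$, the $l$th labels of $B_i$ and of $B_i'$ are born at $(b_i+l\tau,y_i)$.
\item[(B3)] $c_0$ is born at $a'$; $e_i$ and $B_i$ are born at $(x_i-2,i)$; $c_i$ is born at $(x_i-1,i)$; both $c_i$ and $c_i'$ are born at $(x_i,i-1)$.
\end{enumerate}
To \emph{kill} a label is to identify it with an extra symbol $*$. For $1\le i\le m$ we impose the following identifications, each valid at all points above the stated one.
\begin{enumerate}
\item[(R1)] At $(0,y_i+4)$ kill $c_i,c_i',e_i,B_i,B_i'$. At $(x_i+5,0)$ kill $c_i,c_i',e_{i+1},B_i,B_i'$.
\item[(R2)] At $p_i+(l,5-l)$, for $0\le l\le5$, kill the whole $i$th block.
\item[(R3)] At the points $w_i^l=p_i+(l,4-l)$, for $0\le l\le4$:
\begin{itemize}
\item at $w_i^0$ kill $c_0,c_0'$;
\item at $w_i^1$ kill $e_i,B_i$;
\item at $w_i^2$ set $e_i\sim c_i$ and $e_{i+1}\sim c_i'$, and kill $B_i$;
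\item at $w_i^3$ kill $c_i,c_i'$;
\item at $w_i^4$ set $c_i\sim c_0$ and $c_i'\sim c_0'$, and kill $e_i,e_{i+1},B_i,B_i'$.
\end{itemize}
\end{enumerate}
Let $\sim_u$ be the equivalence relation generated by the identifications valid at $u$. The classes of $*$ and of the labels present at $u$ form a pointed set. Let $M_u$ be the $\mathbb F$-vector space freely generated by this set, with $*=0$. So $\rk_M(u,v)$ is the number of classes of $\sim_v$, other than that of $*$, which contain a label present at $u$. The module $N$ is defined by the same rules, except that \emph{in (B1) primed and unprimed labels are exchanged}.

By (R1), the labels born by (B1) or (B2) and not killed at a given point lie in a single block. Those born by (B3) and not killed lie among $c_0,c_i,c_i',e_i,e_{i+1},B_i$ for a single $i$. Hence
\begin{equation}\label{dim}
\dim M_u,\ \dim N_u\le(2q+6)+(q+4)\le Q-1.
\end{equation}

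Put $S_i=[b_i,b_{i+1})\times[y_i,\infty)$ and $T_i=w_i^2+[0,1)^2$.

\begin{lem}\label{difference}
For $u\preceq v$, the difference $\rk_N(u,v)-\rk_M(u,v)$ is $1$ if $(u,v)\in S_i\times T_i$ for some $i$, and $0$ otherwise.
\end{lem}

\begin{proof}
If $u_1\ge2$, the same labels are present at $u$ in $M$ and in $N$. Let $u_1<2$. Then (B3) plays no role, and the two sets of labels correspond under the involution exchanging every $c_i$ with $c_i'$. The only identifications not invariant under this involution are those at the points $w_i^2$. Outside $T_i$ these are either invalid or implied by (R2). So the ranks agree unless $v\in T_i$ for some $i$.

For $v\in T_i$, the only classes of $\sim_v$ that can contribute differently are $\{e_i,c_i\}$ and $\{e_{i+1},c_i'\}$, and only if $u_2\ge y_i$. Then, in $M$, the first class is always counted and the second is counted when $u_1\ge b_{i+1}$. In $N$, the second is always counted and the first is counted when $u_1\ge b_i$.
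\end{proof}

We now pass to $n$ parameters. Let $\gamma_r:[0,\infty)\to\R^r$ be the unit speed path from the origin that increases the coordinates $1,2,\dots,r,1,2,\dots$ in turn, by one unit each time. Define
\[
\iota(x,y)=(\gamma_{\lceil n/2\rceil}(x),\gamma_{\lfloor n/2\rfloor}(y))\in\R^n .
\]
For $u\succeq0$ let $\pi(u)$ be the largest $p\in[0,\infty)^2$ with $\iota(p)\preceq u$. The modules $M\circ\pi$ and $N\circ\pi$, extended by zero, are given by the rules above with each point $p$ replaced by $\iota(p)$. For $k\ge1$ we regard them as objects. For $k=0$ we use instead the underlying sets, including $*$, which is born at the origin.

The points in the rules lie in $[0,27m]^2$, and $\lfloor n/2\rfloor\ge n/3$. So their images under $\iota$ lie in $[0,81j]^n$. The two objects are $2$-interleaved, since $\iota(0,y)\preceq\iota(2,y)\preceq\iota(0,y)+2$. Lemma~\ref{realize} gives functions $f,g:X\to[0,100j]^n$ realizing them. Put $\kappa=1$ if $k=0$ and $\kappa=0$ otherwise. For $0\preceq u\prec v$ we have
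\[
\beta_f(u,v)=\rk_M(\pi(u),\pi(v))+\kappa,\qquad\beta_g(u,v)=\rk_N(\pi(u),\pi(v))+\kappa .
\]
By \eqref{dim}, $\beta_f,\beta_g\le Q$.

\subsection{The two persistence spaces are close}

\begin{prop}\label{small}
$d_B(f,g)\le\tau$ and $\dm(f,g)\le\tau/j$.
\end{prop}

\begin{proof}
Let $u(s)=\bar u+s\vec\lambda$ and $v(t)=\bar v+t\vec\lambda$. For $d_B$ we take $(\bar u,\bar v)\in D_n$ and $\vec\lambda=(1,\dots,1)$. For $\dm$ we take $\bar u=\bar v$ and $\min_l\lambda_l=1$. In both cases we must compare the diagrams defined by $\beta_f(u(s),v(t))$ and $\beta_g(u(s),v(t))$, $s<t$.

By Lemma~\ref{difference} they are equal unless $\pi(u(s^*))\in S_i$ and $\pi(v(t^*))\in T_i$ for some $i$ and $s^*<t^*$. Assume this. The index $i$ is unique, because points of different squares $T_i$ are incomparable. Let $[t_0,t_1)$ be the set of $t$ with $\pi(v(t))\in T_i$. For $0\le l\le q+1$, let $s_l$ be the first time at which $u(s)\succeq\iota(b_i+l\tau,y_i)$. Consecutive ones among these points differ by $\tau$, in the first coordinate only. So
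\[
0\le s_{l+1}-s_l\le\tau/\lambda_1 .
\]
Moreover, $\pi(u(s))\in S_i$ exactly when $s\in[s_0,s_{q+1})$.

In listing points of diagrams we omit those not strictly above the diagonal. Each label of $B_i\cup B_i'$ is identified only with $*$, so it spans a direct summand of both modules. The $l$th label of $B_i$ or $B_i'$ is born along $u$ at time $s_l$, since the birth point in (B3) is not reached before $s_{q+1}$. Along $v$, the labels of $B_i$ are killed at $t_0$ and those of $B_i'$ at $t_1$. So these summands contribute the points $(s_l,t_0)$ and $(s_l,t_1)$, $1\le l\le q$, to both diagrams.

The rank functions of the complementary summands differ by the indicator function of $[s_0,s_{q+1})\times[t_0,t_1)$. Their diagrams therefore consist of a common multiset together with
\[
(s_0,t_0),\ (s_{q+1},t_1)\ \text{ for }f,\qquad(s_{q+1},t_0),\ (s_0,t_1)\ \text{ for }g .
\]
Match the common multiset to itself. For $0\le l\le q$, send $(s_l,t_0)$ to $(s_{l+1},t_0)$ and $(s_{l+1},t_1)$ to $(s_l,t_1)$. A point whose partner was omitted is within $\tau/\lambda_1$ of the diagonal, and we match it there. This is a $(\tau/\lambda_1)$-matching, which proves $d_B\le\tau$.

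For $\dm$ it remains to see that $\lambda_1\ge j$. Put $u=u(s^*)$ and $v=v(t^*)$. Then $u_1<1$ and $v_1\ge x_i/n\ge8j$. The second coordinate of $\pi(u)$ is at least $y_i$, and that of $\pi(v)$ is less than $y_i+3$. Hence $v_l-u_l<3$ for some $l$. As $u$ and $v$ lie on one line, $\lambda_1\ge\lambda_1/\lambda_l\ge7j/3$.
\end{proof}

\subsection{A stable invariant separating them}

Call a module $P$ over $[0,\infty)^2$ \emph{aligned} if $P_a$ and $P_{a'}$ have the same image in $P_o$. Then $M$ is aligned and $N$ is not. For $0\le i\le m$ put
\[
z_i=(1/2,y_i),\qquad\rho_i=\rk_P(z_i,(1,y_i+4)).
\]

\begin{lem}[Rigidity]\label{rigid}
Let $\rk_P=\rk_M$ at all pairs of integer points, and suppose that $\rho_{i-1}=2$ and $\rho_i=1$. Then $P$ is aligned if and only if $\rk_P(z_i,w_i^1)=\rk_P(z_i,w_i^2)$.
\end{lem}

\begin{proof}
Let $U=P_{p_i}$. For $u\preceq p_i$ let $I(u)\subseteq U$ be the image of $P_u$. Let $K_l$ be the kernel of $U\to P_{w_i^l}$. When $P=M$, the $i$th block is a basis of $U$, and the rules give the following spanning sets, where $I_r=I(u^r)$.
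\[
\begin{array}{c|l|l}
r&u^r&I_r\\\hline
1&(0,y_i)&c_0,\ c_i\\
2&(1,y_i)&c_0,\ c_i,\ e_i,\ e_{i+1},\ B_i,\ B_i'\\
3&(1,y_{i-1}+4)&c_0,\ e_i\\
4&(x_i-2,i)&e_i,\ B_i\\
5&(x_i-1,i)&c_i,\ e_i,\ B_i\\
6&(x_i-1,m+2)&c_0,\ c_i,\ e_i,\ e_{i+1},\ B_i\\
7&(x_i,i-1)&c_i,\ c_i'\\
8&(x_i,i+1)&c_i,\ c_i',\ e_i,\ e_{i+1},\ B_i
\end{array}
\]
\[
\begin{array}{c|l}
l&K_l\\\hline
0&\text{all labels of the block except }e_{i+1}\\
1&e_i,\ B_i\\
2&e_i-c_i,\ e_{i+1}-c_i',\ B_i\\
3&c_i,\ c_i'\\
4&c_i-c_0,\ c_i'-c_0',\ e_i,\ e_{i+1},\ B_i,\ B_i'
\end{array}
\]
Also, $I(a)$ and $I(a')$ are spanned by $c_0$, and $I(o)$ by $c_0,c_0'$.

Now let $P$ be arbitrary. For an integer point $u$, the dimensions of $I(u)$, of $K_l$ and of $I(u)\cap K_l$ are as in the tables, since
\[
\dim(I(u)\cap K_l)=\rk_P(u,p_i)-\rk_P(u,w_i^l).
\]
In particular, every inclusion between some $I(u)$ and some $K_l$ carries over from $M$ to $P$. We may therefore set
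\[
E=I_4=K_1,\qquad V=I_7=K_3,\qquad L=I_1\cap V=I_2\cap V,\qquad L'=I_5\cap V .
\]
Here $L$ and $L'$ are lines, $E\cap V=0$, $E\subseteq I_2$ and $\dim E=q+1$.

\emph{Step 1: $P$ is aligned if and only if $L=L'$.} The projection $U\to U/K_4$ is injective on $V$ and on $I(o)$. It sends $I_1$ onto a line, and $I_1$ contains $L$ and $I(a)$. It sends $I_6$ onto a line, and $I_6$ contains $L'$ and $I(a')$. So $L=L'$ if and only if $I(a)=I(a')$. Since $P_o\to U$ is injective, this is alignment.

\emph{Step 2: reformulation.} The projection $\sigma:U\to U/K_2$ is injective on $V$. Both $\sigma(E)$ and $\sigma(I_5)$ are lines, and $I_5$ contains $E$ and $L'$. Hence $\sigma(E)=\sigma(L')$. Put
\[
\Gamma=I_2\cap K_2,\qquad B=E\cap K_2\subseteq\Gamma,\qquad F=I(z_i).
\]
Then $\dim\Gamma=q+1$ and $L\subseteq I_1\subseteq F\subseteq I_2$. The equality of ranks in the statement is equivalent to $\dim(F\cap E)=\dim(F\cap\Gamma)$.

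\emph{Step 3: the case $L=L'$.} For $x\in E$ let $y\in L$ be the unique vector with $\sigma(y)=\sigma(x)$. The map $x\mapsto x-y$ sends $E$ into $\Gamma$, and it is injective because $E\cap V=0$. So it is an isomorphism $E\to\Gamma$. Since $L\subseteq F$, it takes $F\cap E$ onto $F\cap\Gamma$, and the two dimensions agree.

\emph{Step 4: the case $L\ne L'$.} We first show that $\Gamma\cap K_0\subseteq B$. The space $I_8\cap K_0$ has dimension $q+3$ and contains $E\oplus V$, so it equals $E\oplus V$. As $K_2\subseteq I_8$, an element of $\Gamma\cap K_0$ is a sum $x+y$ with $x\in E$ and $y\in V$. Since $\Gamma,E\subseteq I_2$, we get $y\in I_2\cap V=L$. Now $\sigma(x)+\sigma(y)=0$, with summands in the distinct lines $\sigma(L')$ and $\sigma(L)$. Thus $y=0$ and $x\in B$.

Because $\rho_i=1$, the spaces $P_{z_i}$ and $P_a$ have the same image in $P_{(1,y_i+4)}$. We have $(1,y_i+4)\preceq w_i^0$ and $I(a)\subseteq K_0$, so $F\subseteq K_0$. Therefore $F\cap\Gamma=F\cap B$.

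Because $\rho_{i-1}=2=\dim P_{u^3}$, the map $P_{z_{i-1}}\to P_{u^3}$ is onto. As $z_{i-1}\preceq z_i$, we get $I_3\subseteq F$. But $I_3$ meets $E=K_1$ in a line and meets $K_2$ trivially. So $F\cap E$ strictly contains $F\cap B$, and the two dimensions differ.
\end{proof}

\begin{prop}\label{large}
$\dopt(f,g)\ge1/10$.
\end{prop}

\begin{proof}
Say that a function $h$, on any domain, is \emph{near} if $d_E(h,f)<0.1$. Let $p\preceq p'$ be integer points of $[0,\infty)^2$. The labels present at $\iota(p)+r$ are those present at $p$ when $0\le r<1/2$. The identifications valid at $\iota(p')+r$ are those valid at $p'$ when $0\le r<1$. Hence, for near $h$, the erosion inequalities give
\begin{equation}\label{exact}
\beta_h(\iota(p)+s,\iota(p')+t)=\rk_M(p,p')+\kappa\qquad(0.1\le s\le0.3,\ 0.6\le t\le0.8).
\end{equation}
Define a module over $[0,\infty)^2$ by
\[
P^h_p=\im\big(H^h_{\iota(p)+0.2}\to H^h_{\iota(p)+0.7}\big).
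\]
If $k=0$, divide it by the submodule generated at $(0,0)$, which is one-dimensional at integer points by \eqref{exact}. For any $p$ and any integer point $p'\succeq p$, the rank $\rk_{P^h}(p,p')$ is $\beta_h(\iota(p)+0.2,\iota(p')+0.7)-\kappa$. In particular it agrees with $\rk_M$ at integer points. We call $h$ aligned if $P^h$ is.

\emph{Alignment of a near function $h$ depends only on $\beta_h$.} Since $a\preceq z_i$ and $\dim M_{(1,y_i+4)}=2$, each $\rho_i$ is $1$ or $2$. The labels present at $(1,y_i+4)$ and not killed there are $c_0$ and $e_{i+1}$. The label $e_1$ is present at $\iota(z_0)+0.1$. The label $e_{m+1}$ is not present at $\iota(z_m)+0.3$, whose first coordinate is $0.8<b_{m+1}$. By the erosion inequalities, $\rho_0=2$ and $\rho_m=1$. Apply Lemma~\ref{rigid} at the first $i$ with $\rho_i=1$. Both this index and the criterion of the lemma are determined by $\beta_h$.

\emph{If $h,h'$ are near, $\|h-h'\|_\infty\le0.1$ and $h$ is aligned, then so is $h'$.} For $s,t$ as in \eqref{exact}, consider the images of $H^h_{\iota(a)+s}$ and $H^h_{\iota(a')+s}$ in $H^h_{\iota(o)+t}$. They have dimension $1+\kappa$. By \eqref{exact} they do not depend on $s$. They lie in the image of $H^h_{\iota(o)+s}$, on which increasing $t$ is injective, again by \eqref{exact}. So whether they coincide is independent of $(s,t)$, and it is equivalent to the alignment of $h$. The same holds for $h'$.

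By the interleaving, the two images for $h'$ at $(s,t)=(0.1,0.8)$ lie in a homomorphic image of the common subspace for $h$ at $(s,t)=(0.2,0.7)$. That subspace has dimension $1+\kappa$, so they coincide.

Now let $\Psi(h)=0.1-d_E(h,f)$ if $h$ is near and aligned, and $\Psi(h)=0$ otherwise. By the first claim, $\Psi(h)$ depends only on $\spc(h)$. By the second claim and the stability of $d_E$, we have $|\Psi(h)-\Psi(h')|\le\|h-h'\|_\infty$ whenever $\|h-h'\|_\infty\le0.1$. Subdividing the segment from $h$ to $h'$ removes this restriction. So $|\Psi(h)-\Psi(h')|$ is a stable pseudo-distance. Finally, $f$ is aligned, while $g$ is either not near or not aligned. Thus $\Psi(f)=0.1$ and $\Psi(g)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Multiply $f$ and $g$ by $R/(100j)$. The distances $d_B$, $\dm$ and $\dopt$ are multiplied by the same factor; for $\dopt$, note that conjugating a stable pseudo-distance by a dilation gives a stable pseudo-distance. Since $Q\le13(q+1)$, we have $\tau\le13/(2nQj)$. The three inequalities now follow from Propositions~\ref{small} and~\ref{large}.

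Given $\eps$, let $r=2$ for $d_B$ and $r=3$ for $\dm$, and take $j=\lceil(R/(nQ\eps))^{1/r}\rceil$. Then $R/(nQj^r)\le\eps$ and $R/j\ge\frac12\min\{R,(nQR^{r-1}\eps)^{1/r}\}$.
\end{proof}

\begin{cor}\label{ratios}
Let $n\ge2$. Among pairs of functions with values in $[0,1]^n$ and PBNs at most $11$, the ratios $\dopt/d_B$ and $d_B/\dm$ are both unbounded.
\end{cor}

\begin{proof}
Take the pairs of Theorem~\ref{sharp} with $R=1$ and $Q=11$. The first ratio is at least $nQj/1000$. Theorem~\ref{converse}$(i)$ gives $d_B\ge1/(48000^2\,nQj^2)$, so the second is at least $j/48000^2$.
\end{proof}

\section{Discussion}\label{discussion}

Hausdorff stability of persistence spaces extends, with the same constant, to a matching of their points. The room left for further improvement is measured by the square root in Theorem~\ref{converse}$(i)$. Since the examples of Theorem~\ref{sharp} are close in both $d_B$ and $\dm$, the maximum of these two distances has the same sharp bound as $d_B$ alone. We do not claim that $d_B$ dominates $\dm$ for every pair of functions.

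Three points are left open. The constants $48$ and $1/2000$ have not been optimized. For $Q\le10$ we have only the upper bounds, and we do not know the least $Q$ for which a linear converse fails. Finally, the domain of the examples depends on the parameters, and $\dopt$ requires stability on all compact triangulable spaces. It would be interesting to know the sharp converse when stability is required only on one fixed manifold.

\begin{thebibliography}{99}

\bibitem{AN} C.~Ayhan and T.~Needham, \emph{Equivalence of landscape and erosion distances for persistence diagrams}, arXiv:2506.21488.

\bibitem{Bj} H.~B. Bjerkevik, \emph{Stabilizing decomposition of multiparameter persistence modules}, arXiv:2305.15550.

\bibitem{BL} M.~B. Botnan and M.~Lesnick, \emph{An introduction to multiparameter persistence}, arXiv:2203.14289.

\bibitem{BOOS} M.~B. Botnan, S.~Oppermann, S.~Oudot, and L.~Scoccola, \emph{On the bottleneck stability of rank decompositions of multi-parameter persistence modules}, arXiv:2208.00300.

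\bibitem{CZ} G.~Carlsson and A.~Zomorodian, \emph{The theory of multidimensional persistence}, Discrete Comput. Geom. \textbf{42} (2009), 71--93.

\bibitem{CDFFL} A.~Cerri, B.~Di~Fabio, M.~Ferri, P.~Frosini, and C.~Landi, \emph{Betti numbers in multidimensional persistent homology are stable functions}, Math. Methods Appl. Sci. \textbf{36} (2013), 1543--1557.

\bibitem{CEF} A.~Cerri, M.~Ethier, and P.~Frosini, \emph{On the geometrical properties of the coherent matching distance in 2D persistent homology}, arXiv:1801.06636.

\bibitem{CL} A.~Cerri and C.~Landi, \emph{Stability of persistence spaces of vector-valued continuous functions}, arXiv:1305.6425; published as \emph{Hausdorff stability of persistence spaces}, Found. Comput. Math. \textbf{16} (2016), 343--367.

\bibitem{CSGO} F.~Chazal, V.~de~Silva, M.~Glisse, and S.~Oudot, \emph{The structure and stability of persistence modules}, SpringerBriefs in Mathematics, Springer, 2016.

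\bibitem{CEH} D.~Cohen-Steiner, H.~Edelsbrunner, and J.~Harer, \emph{Stability of persistence diagrams}, Discrete Comput. Geom. \textbf{37} (2007), 103--120.

\bibitem{CEHM} D.~Cohen-Steiner, H.~Edelsbrunner, J.~Harer, and D.~Morozov, \emph{Persistent homology for kernels, images, and cokernels}, Proc. 20th ACM-SIAM Symposium on Discrete Algorithms, 2009, 1011--1020.

\bibitem{AFL} M.~d'Amico, P.~Frosini, and C.~Landi, \emph{Natural pseudo-distance and optimal matching between reduced size functions}, Acta Appl. Math. \textbf{109} (2010), 527--554.

\bibitem{La} C.~Landi, \emph{The rank invariant stability via interleavings}, arXiv:1412.3374.

\bibitem{Le} M.~Lesnick, \emph{The theory of the interleaving distance on multidimensional persistence modules}, Found. Comput. Math. \textbf{15} (2015), 613--650.

\bibitem{Pa} A.~Patel, \emph{Generalized persistence diagrams}, J. Appl. Comput. Topol. \textbf{1} (2018), 397--419.

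\bibitem{Pu} V.~Puuska, \emph{Erosion distance for generalized persistence modules}, arXiv:1710.01577.

\bibitem{SCM} X.~Sun, R.~Corbet, and C.~Marr, \emph{Path representations in multiparameter persistent homology}, arXiv:2507.23762.

\end{thebibliography}

\end{document}
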